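\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cod}[1]{{\rm cod}(#1)}
\newcommand{\aut}[1]{{\rm Aut}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}
\newcommand{\oh}[2]{{\rm O}_{#1}(#2)}
\newcommand{\rk}{{\rm rk}}
\newcommand{\F}{{\bf F}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}. }
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}

\begin{document}

\title{Finite groups in which each prime divides few character codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group in which each prime divides at most $k$ character codegrees. Moret\'o conjectured that $|\cod G|$ is bounded in terms of $k$, and that the bound is linear. We prove that $|\cod G| \le Ck(\log 2k)^C$ for an absolute constant $C$. We also construct solvable groups with $|\cod G| \ge ck(\log k)^{1/3}$, so there is no linear bound.

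Keywords: character codegrees, finite groups, orbit sizes.

MSC[2020]: 20C15
\end{abstract}

\section{Introduction}

Several problems in character theory ask how many character degrees a finite group can have if these degrees have few common divisors. Benjamin \cite{ben} showed that if $G$ is solvable and each prime divides at most $k$ degrees, then the number of degrees is at most quadratic in $k$. Malle and Moret\'o \cite{mm} proved that a bound exists for all finite groups. Hamblin and Lewis \cite{hl} bounded the number of degrees of a solvable group in which the greatest common divisor of any two distinct degrees has at most two prime factors.

This paper concerns codegrees. Following \cite{qww}, the codegree of $\chi \in \irr G$ is $\cod\chi = |G:\ker\chi|/\chi(1)$, and $\cod G$ is the set of these numbers. We say that $G$ satisfies the ``$k$-codegree hypothesis'' if each prime divides at most $k$ members of $\cod G$. Throughout, groups are finite, $k \ge 1$, logarithms are to base $2$, and the constants implied by $O(\cdot)$ are absolute.

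Moret\'o \cite{mor} proved that a solvable group satisfying this hypothesis has
\[
|\cod G| \le 24k^2\log k + 390k^2+1 \quad\mbox{and}\quad |\pi(G)| \le 24k\log k+390k,
\]
where $\pi(G)$ is the set of primes dividing $|G|$. For arbitrary groups he treated the case $k=1$. He conjectured that both results extend to all finite groups, and that the bounds can be made linear in $k$. We decide each part of this conjecture.

Our main result gives a nearly linear bound for every finite group.

\begin{thmA}
There is an absolute constant $C$ such that every finite group $G$ satisfying the $k$-codegree hypothesis has $|\cod G| \le Ck(\log 2k)^C$.
\end{thmA}

The linear bound is false, and some power of $\log k$ is needed.

\begin{thmB}
There is an absolute constant $c>0$ such that, for infinitely many $k$, some solvable group $G$ of derived length $3$ satisfies the $k$-codegree hypothesis and has $|\cod G| \ge ck(\log k)^{1/3}$.
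\end{thmB}

No bound on $|\pi(G)|$ can hold for all groups, since the groups ${\rm SL}_2(2^f)$ with $f\ge2$ have only four codegrees. Prime divisors of nonabelian composition factors turn out to be the only obstruction.

\begin{thmC}
Let $G$ satisfy the $k$-codegree hypothesis. Then all but $O((\log 2k)^2)$ of the primes in $\pi(G)$ divide the order of a nonabelian composition factor of $G$. In particular, if $G$ is solvable, then $|\pi(G)| = O((\log 2k)^2)$ and $|\cod G| = O(k(\log 2k)^2)$.
\end{thmC}

Theorems A and C depend on a bound for the generalized Fitting height $h^*(G)$.

\begin{thmD}
If $G$ satisfies the $k$-codegree hypothesis, then $h^*(G) = O(\log 2k)$.
\end{thmD}

For solvable groups, Theorem D was deduced in \cite{mor} from a deep theorem of Keller \cite{kel} on orbit sizes. Qian and Zeng \cite{qz} have related bounds in terms of $|\cod G|$. Our proof does not use these results.

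One step of our proof resembles an argument of Hamblin and Lewis. In Lemma 2.6 and Theorem 3.1 of \cite{hl}, they add up basis vectors over a chosen support to produce orbits of prescribed size on a chief factor. The resulting degrees share a divisor, so there cannot be many of them, and this restricts the group above the chief factor. We use a similar argument for arbitrary groups in Section \ref{orbits}. In Section \ref{lower} we design a module whose supports give the codegrees we want.

Our upper bounds for nonsolvable groups use the classification of finite simple groups. We have not determined the best exponent of $\log k$. For solvable groups it lies between $1/3$ and $2$.

\section{Some Technical Lemmas}

Write $\nu_p(n)$ for the exponent of the prime $p$ in $n$. Since $\cod{G/N} \subseteq \cod G$, the $k$-codegree hypothesis passes to quotients. A simple group has {\it characteristic} $p$ if it is cyclic of order $p$ or of Lie type in characteristic $p$. We use the same term for its direct powers. A simple group of characteristic $p>71$ has no other characteristic.

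\begin{lemma}\label{divides}
Let $M \unlhd G$, and let $\chi\in\irr G$ lie over $\theta\in\irr M$. Then $|M:M\cap\ker\chi|/\theta(1)$ divides $\cod\chi$.
\end{lemma}

\begin{proof}
We may assume that $\chi$ is faithful. Now $\chi(1)/\theta(1)$ divides $|G:M|$ by Corollary (11.29) of \cite{text}.
\end{proof}

\begin{lemma}\label{cover}
Every codegree of $G$ other than $1$ is divisible by a prime $p \le 71$ or by the characteristic of a composition factor of $G$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{divides} to a minimal normal subgroup of $G/\ker\chi$. We find that $\cod\chi$ is divisible by $a = |S|/\theta(1) > 1$ for some composition factor $S$ and some $\theta\in\irr S$. We may assume that $S$ is nonabelian and that no prime $p\le71$ divides $a$. Then $S$ is alternating of degree greater than $71$, or it is of Lie type.

Suppose $S = A_n$. A partition of $n$ labelling $\theta$ is both a $3$-core and a $5$-core. None of its first-column hook lengths is a sum of $3$'s and $5$'s, so they all lie in $\{1,2,4,7\}$. This gives $n\le14$, a contradiction.

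Suppose $S$ is of Lie type in characteristic $p$. Its only character of $p$-defect zero is the Steinberg character (see Chapter 8 of \cite{hum}), and $|S|_{p'}$ is divisible by $2$, $3$ or $5$. Hence $p$ divides $a$.
\end{proof}

We next restrict the nonabelian chief factors.

\begin{lemma}\label{nonab}
Let $G$ satisfy the $k$-codegree hypothesis, and let $N \cong S^t$ be a chief factor of $G$, where $S$ is nonabelian simple. Then
\begin{enumerate}
\item $t-1 \le k(1+\log t)$;
\item every prime dividing the order of the Schur multiplier of $S$ is $O((\log 2k)^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to $G/\cent GN$, we may assume that $N \le G \le \aut S\wr S_t$. Every irreducible character of $G$ that is nontrivial on $N$ is then faithful. Suppose that $1\ne\theta\in\irr S$ extends to $\aut S$. Consider the character of $N$ with $j$ factors $\theta$ followed by $t-j$ principal factors. It extends to its stabilizer by Lemma 1.3 of \cite{mat}. Hence it lies under an irreducible character of $G$ of degree $d_j=\theta(1)^jo_j$, where $o_j$ is the size of the $G$-orbit of $\{1,\dots,j\}$.

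Such a $\theta$ always exists by \cite{bclp}. For $0<j<t$ the corresponding codegree is even by Lemma \ref{divides}, so $d_1,\dots,d_{t-1}$ take at most $k$ values. Also, $d_0=1$ and $d_j\le t\theta(1)d_{j-1}$. The running maximum of the $d_j$ therefore increases at most $k$ times, each time by a factor of at most $t\theta(1)$. Thus $\theta(1)^{t-1}\le (t\theta(1))^k$, and (a) follows.

For (b), Theorem 5.1.4 of \cite{kl} lets us assume that $S$ is ${\rm PSL}_m(y)$ or ${\rm PSU}_m(y)$ with $m\ge18$. It suffices to prove that $m=O((\log 2k)^2)$. Put $x=y$ or $x=-y$, respectively. The unipotent characters of $S$ extend to $\aut S$ by Theorems 2.4 and 2.5 of \cite{mal}. They are labelled by the partitions of $m$, and the part of the degree prime to $y$ is
\[
\prod_{i=1}^m|x^i-1| \Big/ \prod_h|x^h-1|,
\]
where $h$ runs over the hook lengths (Section 13.8 of \cite{car}). By Zsigmondy's theorem, for each $e>6$ there is a prime modulo which $x$ has order $e$. So the degree determines the multiset of hook lengths exceeding $6$.

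Let $j=\lfloor m/3\rfloor$, and consider the partitions $(m-j,\mu)$, where $\mu$ is a partition of $j$. The $j$ largest hook lengths belong to the first $j$ boxes of the first row. They exceed $6$, and they determine $\mu$. Thus the degrees $d_t=\theta(1)^t$ for these partitions are distinct. None of these $\theta$ is the Steinberg character, so all the corresponding codegrees are divisible by the characteristic of $S$. Hence $j$ has at most $k$ partitions, which gives $\sqrt j=O(\log 2k)$.
\end{proof}

The remaining lemmas of this section concern linear groups over a finite field $F$ of characteristic $p$. For a nonabelian simple group $T$, let $R(T)$ be the least degree of a nontrivial projective representation of $T$ over $\overline F$.

\begin{lemma}\label{prim}
Let $Y\le{\rm GL}_e(F)$ be irreducible and primitive, and let $K\unlhd Y$.
\begin{enumerate}
\item If $T_1,\dots,T_u$ are the simple quotients of the components of $K$, then $\prod R(T_i)\le e$. In particular, $u\le\log e$.
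\item At most $\log e$ of the groups $P=\oh sK$ are noncyclic, and each of these has $|P:\Phi(P)|\le e^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each normal subgroup of $Y$ acts homogeneously, so its irreducible constituents over $\overline F$ are faithful. For ${\bf E}(K)$ and ${\bf F}(K)$, such a constituent is a tensor product over the components or over the Sylow subgroups. This proves (a). Abelian normal subgroups of $Y$ are cyclic, so we also obtain the first assertion of (b).

Suppose $P$ is noncyclic, and let $s^a\le e$ be the degree of its constituents, so that $a\ge1$. By P.~Hall's theorem (Theorem 1.2 of \cite{mw}), $P$ is a central product of an extraspecial or trivial group and a group with at most two generators. Hence $|P:\Phi(P)|\le s^{2a+2}\le e^4$.
\end{proof}

In (b), the automorphism group of $P/\Phi(P)$ has order at most $e^{16\log e}$, and its prime divisors are at most $e^4$. We will pass from primitive groups to irreducible groups by the following standard observation.

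\medskip
$(*)$ If $X\le{\rm GL}_d(F)$ is irreducible, then $d=be$, and $X$ has a normal subgroup whose quotient embeds in $S_b$ and which is a subdirect product of $b$ groups, each normal in a primitive group of degree $e$.
\medskip

Recall that $h^*$ does not increase on passing to normal subgroups or quotients, and that it is subadditive in extensions. The height of a subdirect product is the largest height of a factor. We also use the fact that ${\rm Out}(S)$ has derived length at most $3$ for every nonabelian simple group $S$.

\begin{lemma}\label{height}
If $X\le S_d$ or $X\le{\rm GL}_d(F)$, then $h^*(X)=O(\log 2d)$.
\end{lemma}

\begin{proof}
First let $X\ne1$ be any group, and put $x=\log|X|$ and $f=\log|{\bf F}^*(X)|$. Since ${\bf F}^*(X)$ contains its centralizer and is generated by at most $f$ elements, $x\le f+f^2\le2f^2$. Thus $\sqrt x-\sqrt{x-f}\ge f/(2\sqrt x)>1/3$. By induction,
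\begin{equation}\label{crude}
h^*(X)\le3\sqrt{\log|X|}.
\end{equation}

If $X\le S_d$ is primitive and $d\ge2$, then $|X:{\rm Soc}(X)|\le d^{O(\log d)}$ by Theorem 1.1 of \cite{mar}. By (\ref{crude}), $h^*(X)\le A\log d$ for an absolute constant $A$. This inequality extends to all permutation groups by induction on $d$. An intransitive group is a subdirect product of its constituents. If a transitive group has $b$ blocks, then the kernel on the blocks is a subdirect product of groups of degree $d/b$, and the quotient has degree $b$.

Now let $Y\le{\rm GL}_e(F)$ be primitive, and let $P=\oh sY$. The kernel of the action of $Y/\cent YP$ on $P/\Phi(P)$ is an $s$-group. By Lemma \ref{prim}(b), the image is abelian or has order at most $e^{16\log e}$. So $h^*(Y/\cent YP)=O(\log 2e)$ by (\ref{crude}). The same bound holds for $Y/\cent Y{{\bf E}(Y)}$, by Lemma \ref{prim}(a) and the permutation case. These centralizers intersect in an abelian group, so $h^*(Y)=O(\log 2e)$.

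The bound for irreducible groups now follows from $(*)$. In general, $X/\oh pX$ is a subdirect product of irreducible groups.
\end{proof}

\begin{lemma}\label{qpart}
There is an absolute constant $\delta>0$ with the following property. Let $p,q>71$ be primes, possibly equal. If $X\le{\rm GL}_d(p)$ has no composition factor of characteristic $p$ or $q$, then $\nu_q(|X|)=O(dq^{-\delta})$.
\end{lemma}

\begin{proof}
Since $\oh pX=1$, we may assume that $X$ is irreducible. We have $\nu_q(b!)\le b/(q-1)$. So by $(*)$, it suffices to prove that $\nu_q(|K|)=O(eq^{-\delta})$ when $K$ is as in Lemma \ref{prim} and has no composition factor of characteristic $p$ or $q$.

Let $K_0$ consist of the elements of $K$ that normalize every component and centralize $P/\Phi(P)$ for every noncyclic $P=\oh sK$. By Lemma \ref{prim}, $\log|K:K_0|=O((\log e)^3)$, and $q$ does not divide $|K:K_0|$ unless $q\le e^4$. Hence $\nu_q(|K:K_0|)=O(eq^{-1/8})$.

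The group $K_0$ induces a solvable group on ${\bf F}(K)$ and a solvable group of outer automorphisms on ${\bf E}(K)$. Thus $K_0/{\bf E}(K)$ is solvable. As $K$ has no composition factor of order $q$, we get $\nu_q(|K_0|)=\sum\nu_q(|T_i|)$. Since $\sum R(T_i)\le e$, it remains to prove that $\nu_q(|T|)=O(Rq^{-\delta})$ for $T=T_i$ and $R=R(T)$. We may assume that $q$ divides $|T|$.

If $T=A_n$, then $R\ge n-2$ by Proposition 5.3.7 of \cite{kl}, while $\nu_q(|T|)\le n/(q-1)$. Otherwise, $T$ is of Lie type of rank $l$ over a field of order $y$ prime to $p$. The Landazuri--Seitz bounds (Theorem 5.3.9 of \cite{kl}) give $l\log y=O(\log R)$. The order formulas give $\log|T|=O(l^2\log y)$ and $\log q=O(l\log y)$. Therefore $\nu_q(|T|)=O((\log R)^2)=O(R^{1/2})$, and $q^\delta\le R^{1/2}$ if $\delta$ is small enough.
\end{proof}

\section{An orbit theorem}\label{orbits}

The next theorem does not assume solvability. When the acting group is abelian, its first step is essentially the lemma of Riedl used in the proof of Theorem 3.1 of \cite{hl}. In general, a stabilizer can permute the support of a vector, and we control this with a Sylow subgroup.

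\begin{theorem}\label{orbit}
Let $H$ act faithfully on a finite vector space $V$ of characteristic $p$, with at most $k$ orbit sizes on the nonzero vectors. Let $s\ne p$ be an odd prime, and let $P=\oh sH$. Then $h^*(H/\cent HP)=O(\log 2k)$.
\end{theorem}

\begin{proof}
We may assume that $P>1$. By Theorem 5.3.13 of \cite{gor}, $P$ has a characteristic subgroup $D$ of exponent $s$ and class at most $2$ on which every nontrivial $s'$-automorphism of $P$ acts nontrivially. We will bound $\nu_s(|D|)$.

\step1 If $A\unlhd H$ is elementary abelian of order $s^r>1$, then $r\le k(1+2\log r)$.

\begin{proof}
Choose homogeneous components $V_1,\dots,V_r$ of $V$ for $A$ whose kernels are hyperplanes of $A$ with trivial intersection. Fix $0\ne v_i\in V_i$. For $J\subseteq\{1,\dots,r\}$, put $v_J=\sum_{i\in J}v_i$ and $e(J)=\nu_s(|\cent H{v_J}|)$. Then $|A:\cent A{v_J}|=s^{|J|}$.

Suppose $|J|=j\ge2$, and let $Q$ be a Sylow $s$-subgroup of $\cent H{v_J}$. Since $H$ permutes the homogeneous components, $Q$ permutes the $v_i$ with $i\in J$. The size of a smallest orbit divides $j$. Take $v_i$ in such an orbit, and let $Q_0=\cent Q{v_i}$ and $J'=J\setminus\{i\}$. Then $Q_0$ fixes $v_{J'}$ and normalizes $\cent A{v_{J'}}$. Also, $Q_0\cap A\le\cent A{v_J}$, so the $s$-group $Q_0\cent A{v_{J'}}$ has order at least $s|Q_0|$. Hence
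\[
e(J')\ge e(J)+1-\nu_s(j).
\]

Repeating this, we obtain sets $J_r\supset\dots\supset J_1$ with $|J_j|=j$ such that, for $i<j$,
\[
e(J_i)-e(J_j)\ge(j-i)-\nu_s(j!/i!)\ge(j-i)-\frac{j-i}{s-1}-\log r.
\]
As $s\ge3$, this is positive when $j-i>2\log r$. So each orbit size occurs for at most $1+2\log r$ of the vectors $v_{J_j}$.
\end{proof}

\step2 Let $U$ be an irreducible $\F_pD$-submodule of $V$, and suppose that $E=D/\cent DU$ is extraspecial of order $s^{1+2a}$. Then $a\le\max(15,2k)$.

\begin{proof}
Assume $a\ge16$. Let $X$ be the group induced on $U$ by ${\bf N}_H(U)$, so that $E\unlhd X$. Each nonzero $u\in U$ generates $U$ under $D$, so $\cent Hu\le{\bf N}_H(U)$. Hence the groups $\cent Xu$ have at most $k$ different orders.

Let $y$ be the order of the field ${\rm End}_E(U)$. Then $y>s$, $|U|=y^{s^a}$, and
\[
|X|\le y\,|\aut E|\le y^{1+2a(2a+1)}.
\]
If $B\le E$ meets $\zent E$ trivially, then $|\cent UB|=|U|^{1/|B|}$. For all other $B\le E$, we have $\cent UB=0$. Choose $1=B_0<B_1<\dots<B_b$ meeting $\zent E$ trivially, with $|B_j|=s^j$ and $b=\lfloor a/2\rfloor$. Put $U_j=\cent U{B_j}$. The group $\cent E{B_j}/B_j$ is extraspecial of order $s^{1+2(a-j)}$, and comparing dimensions shows that it is irreducible on $U_j$.

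Suppose $x\in X$ does not centralize $U_j$, and let $Y=\cent{U_j}x$. We claim that $|Y|\le|U_j|^{2/3}$. If $[x,g]\in B_j$ for all $g\in\cent E{B_j}$, then each such $x^g$ centralizes $Y$. In this case $Y$ is $\cent E{B_j}$-invariant, so $Y=0$. Otherwise, choose $g\in\cent E{B_j}$ with $[x,g]\in E\setminus B_j$. Then $Y\cap Y^g$ is centralized by $\langle B_j,[x,g]\rangle$, and so
\[
|Y|^2/|U_j|\le|Y\cap Y^g|\le|U_j|^{1/s}.
\]
This proves the claim.

Since $a\ge16$, we have $3^{a/2}>3(1+2a(2a+1))$, and hence $|X|<|U_j|^{1/3}$. By the claim, there is $0\ne u_j\in U_j$ with $\cent X{u_j}=\cent X{U_j}$. These groups increase strictly with $j$, because $\cent E{U_j}=B_j$. Thus $k\ge b+1>a/2$.
\end{proof}

By Step 1, $\zent D$ has rank $r=O(k\log 2k)$. We can choose at most $r$ irreducible $D$-submodules $U$ of $V$ whose kernels intersect trivially in $\zent D$, and hence in $D$. Each $D/\cent DU$ is extraspecial or has order at most $s$. By Step 2, $\nu_s(|D|)=O(k^2\log 2k)$.

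Finally, $\cent H{D/\Phi(D)}/\cent HP$ is an $s$-group, and Lemma \ref{height} applies to the action of $H$ on $D/\Phi(D)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
For a group $X\ne1$, let ${\cal W}(X)$ be the set of minimal normal subgroups of $X/\Phi(X)$. Their product is ${\bf F}^*(X/\Phi(X))$, so
\begin{equation}\label{reduce}
h^*(X)\le2+\max_{W\in{\cal W}(X)}h^*(X/\cent XW).
\end{equation}
Let $X$ be a quotient of $G$, let $W\in{\cal W}(X)$, and put $H=X/\cent XW$. It suffices to prove that $h^*(H)=O(\log 2k)$.

If $W\cong S^t$ is nonabelian, then $H\le\aut S\wr S_t$, and Lemmas \ref{nonab}(a) and \ref{height} give the result.

Suppose $W$ is a $p$-group. Then $W$ is complemented, so $W\rtimes H$ is a quotient of $G$. Each nonprincipal $\lambda\in\irr W$ extends to its stabilizer in this group. Inducing an extension gives a faithful irreducible character whose degree is the orbit size of $\lambda$ and whose codegree is divisible by $p$. Hence $H$ has at most $k$ orbit sizes on $\irr W\setminus\{1\}$.

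We may assume that $H\ne1$. Let $W_1\in{\cal W}(H)$. If $W_1$ is nonabelian, we have already bounded $h^*(H/\cent H{W_1})$. Otherwise, $W_1$ is a section of $\oh sH$ for some prime $s\ne p$. If $s$ is odd, Theorem \ref{orbit} bounds $h^*(H/\cent H{W_1})$. When $p=2$ there are no other cases, and (\ref{reduce}) applied to $H$ gives the result. When $p$ is odd, the remaining case is $s=2$, and this is covered by the result for $p=2$ with $(H,W_1)$ in place of $(X,W)$.
\end{proof}

Write $1=F_0<F_1<\dots<F_h=G$ for the generalized Fitting series of $G$. As in \cite{mor}, we count the primes that appear for the last time in a given factor.

\begin{proof}[Proof of Theorem C]
Let $\sigma_i$ be the set of primes that divide $|F_i:F_{i-1}|$, but divide neither $|G:F_i|$ nor the order of a nonabelian composition factor. For $p\in\sigma_i$, the Sylow $p$-subgroup of $G/F_{i-1}$ is normal. Given $\tau\subseteq\sigma_i$, choose an irreducible character of $G/F_{i-1}$ that is trivial on this subgroup exactly when $p\notin\tau$. By Lemma \ref{divides}, the primes of $\sigma_i$ dividing its codegree are those in $\tau$. Hence $2^{|\sigma_i|-1}\le k$.

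Theorem D now gives the first assertion. The rest follows since $|\cod G|\le1+k|\pi(G)|$.
\end{proof}

\section{The Lower Bound}\label{lower}

We will construct a group whose codegrees fall mostly into $N$ large families, with members of different families coprime. We fix the following notation for this section.

\medskip
{\bf Hypothesis (``$N$ Families'')}. Let $N\ge3$. Choose a prime $\ell=2h+1$ with $4^N\le h<2\cdot4^N$, and put
\[
m=2N^2+12N,\qquad Q=h^3,\qquad M=h^{N+1}.
\]
Let $I=I_1\cup\dots\cup I_N$ be a disjoint union of sets of size $Q$. Let $\Pi=\Pi_1\cup\dots\cup\Pi_N$ be a disjoint union of sets of $m$ primes, all of which are primitive roots modulo $\ell$ and are sufficiently large in terms of $N$. For $p\in\Pi_i$, choose pairwise disjoint subsets $J_p\subseteq I_i$ of size $h$.
\medskip

These choices are possible by Bertrand's postulate and Dirichlet's theorem. Note that $h\ge12N$ and $Q\ge4(m+1)h$.

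For $p\in\Pi$, let $K_p=\F_p(\zeta)$, where $\zeta$ has order $\ell$. This field has degree $2h$, and any $2h$ of the $\ell$th roots of unity form a basis. Given elements $y_{p,a}\in K_p$ for $a\in I$, and a set $X\subseteq I\times{\bf Z}/\ell$, let $\rk_p(X)$ be the dimension of the span of the vectors $\zeta^cy_{p,a}$ with $(a,c)\in X$. We say that $X$ {\it involves} $a$ if it contains some pair $(a,c)$.

\begin{lemma}\label{generic}
For each $p\in\Pi_i$, the elements $y_{p,a}$ can be chosen so that
\begin{enumerate}
\item the $y_{p,a}$ with $a\in I_i\setminus J_p$ span a space of dimension at most $h$;
\item $\rk_p(X)=|X|$ whenever $|X|\le2h$ and $X$ involves at most $h$ elements of $I_i\setminus J_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $I$ with a subset of $\F_p$. For $a\in I_i\setminus J_p$, put $y_{p,a}=\sum_{j=0}^{h-1}a^jf_j$. Regard the $f_j$ and the other $y_{p,a}$ as variables in $K_p$. Then (a) holds for all values of the variables.

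Fix $X$ as in (b). By Vandermonde's determinant, the $y_{p,a}$ with $a$ involved in $X$ can be given arbitrary values. We choose them one at a time so that $\rk_p(X)=|X|$. Let $U$ be the span of the vectors already chosen, and let $Y$ be the span of the $\zeta^c$ with $(a,c)\in X$, where $a$ is the next index. At most $(|U|-1)(|Y|-1)$ nonzero $y$ satisfy $yY\cap U\ne0$, and this number is less than $|K_p|-1$. So a suitable $y_{p,a}$ exists.

Thus some $|X|\times|X|$ minor of the matrix of these vectors is a nonzero polynomial, of degree at most $2h$, in the $\F_p$-coordinates of the variables. The number of sets $X$ does not depend on $p$. For large $p$, the product of these polynomials has degree less than $p$, and so it does not vanish identically.
\end{proof}

Let $T_p$ be the dual group of $K_p$, and identify $\irr{T_p}$ with $K_p$. Let a group $Z$ of order $\ell$ act on $T=\prod_{p\in\Pi}T_p$, with a generator multiplying each $K_p$ by $\zeta$. Choose distinct primes $b_1,\dots,b_N$ outside $\Pi\cup\{\ell\}$, and let $B_i$ be cyclic of order $b_i^M$. Put
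\[
A=T\times B_1\times\dots\times B_N,\qquad H=A\rtimes Z,
\]
where $Z$ centralizes the $B_i$.

For $a\in I_i$, choose $\alpha_a\in\irr A$ that restricts to $y_{p,a}$ on each $T_p$, is trivial on $B_i$, and is faithful on $B_j$ for $j\ne i$. Choose distinct primes $w_1,\dots,w_N$ congruent to $1$ modulo $|A|$. For $a\in I_i$, view $\alpha_a$ as taking values in $\F_{w_i}$, and let $W_a$ be the induced $\F_{w_i}H$-module. It is a sum of $A$-invariant lines $W_{a,c}$ for $c\in{\bf Z}/\ell$, and $T_p$ acts on $W_{a,c}$ via $\zeta^cy_{p,a}$. These characters of $T_p$ are nontrivial and distinct by Lemma \ref{generic}(b). So the $W_a$ are irreducible and pairwise nonisomorphic.

Let $V$ be the dual of $\bigoplus_{a\in I}W_a$, and put $G=V\rtimes H$. This group has derived length $3$. The {\it support} of $\lambda\in\irr V$ is the set of pairs $(a,c)$ such that $\lambda$ has a nonzero component in $W_{a,c}$. Every subset of $I\times{\bf Z}/\ell$ is a support.

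\begin{lemma}\label{values}
Let $\chi\in\irr G$ lie over $\lambda\in\irr V$. Let $X$ be the support of $\lambda$, and write $X_i=X\cap(I_i\times{\bf Z}/\ell)$ and $n=\cod\chi$.
\begin{enumerate}
\item $\nu_{w_i}(n)$ is $\ell$ times the number of elements involved in $X_i$.
\item For $p\in\Pi$, we have $\nu_p(n)=2h-\rk_p(X)$ if $X\ne\emptyset$, and $\nu_p(n)\in\{0,2h\}$ if $X=\emptyset$.
\item If $X\ne X_i$, then $\nu_{b_i}(n)=0$. If $X=X_i$, then $\nu_{b_i}(n)$ takes all values from $0$ to $M$ as $\chi$ varies over $\lambda$.
\item If $X\ne\emptyset$ and $\ell$ divides $n$, then $X$ contains a set $\{a\}\times{\bf Z}/\ell$, and no prime in $\Pi$ divides $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The character $\lambda$ extends to $VA_\lambda$, and $A$ is abelian. So $\chi(1)$ is $|A:A_\lambda|$ or $\ell|A:A_\lambda|$, where $A_\lambda$ is the intersection of the kernels of the lines in the support.

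The submodule generated by $\lambda$ is the sum of the $W_a$ with $a$ involved in $X$. Its annihilator is $V\cap\ker\chi$, and (a) follows.

For $p\in\Pi$, we have $\nu_p(\chi(1))=\rk_p(X)$, which is positive when $X\ne\emptyset$. Since $T_p$ is the only chief factor of $G$ of order divisible by $p$, we have $\nu_p(|G:\ker\chi|)\in\{0,2h\}$. This proves (b).

If $X\ne X_i$, then $B_i\cap A_\lambda=1$, so $|B_i|$ divides $\chi(1)$. If $X=X_i$, then $B_i$ is a direct factor of $G/(V\cap\ker\chi)$, and we may multiply $\chi$ by any character of $B_i$. This proves (c).

In (d), $\ell$ does not divide $\chi(1)$, so $\lambda$ is fixed by an element outside $A$ in $H$. This element permutes the lines of each $W_a$ transitively. Hence $X$ contains some $\{a\}\times{\bf Z}/\ell$, and $\rk_p(X)=2h$ for all $p$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let ${\cal F}_i$ be the set of numbers
\[
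w_i^{\ell j}\,b_i^{e}\prod_{p\in\Pi_i}p^{e_p},\qquad 1\le j\le Q,\quad 0\le e\le M,\quad 0\le e_p\le h.
\]
Each ${\cal F}_i$ has size $f=Q(M+1)(h+1)^m$.

\step1 At least $f/2$ members of ${\cal F}_i$ are codegrees of $G$.

\begin{proof}
Fix $e$, the $e_p$, and $j$ with $(m+2)h\le j\le Q-mh$. There are at least $Q/2$ choices for $j$. Choose $I'\subseteq I_i$ of size $j$ with $|I'\cap J_p|=h-e_p$ for each $p\in\Pi_i$. At least $2h$ elements of $I'$ lie in none of the sets $J_p$.

Let $X=I'\times\{0\}$. By Lemma \ref{generic}, $\rk_p(X)=2h-e_p$ for $p\in\Pi_i$, and $\rk_p(X)=2h$ for the other $p\in\Pi$. Now apply Lemma \ref{values}.
\end{proof}

\step2 At most $f$ codegrees of $G$ lie outside $\bigcup{\cal F}_i$.

\begin{proof}
We use the notation of Lemma \ref{values}. First consider the codegrees $n$ for which the exponents $\nu_p(n)$, $p\in\Pi$, are all equal or all lie in $\{0,2h\}$. Since $2^{Nm}\le h^{m/2}$, their number is at most
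\[
2\,(2^{Nm}+2h+1)(Q+1)^N(M+1)^N\le4h^{m/2}h^{4N}h^{N(N+2)}=4h^m\le f/3.
\]
Let $n$ be any other codegree. Then $X\ne\emptyset$, and $\ell$ does not divide $n$.

Call $i$ {\it heavy} if $|X_i|\ge h$. For $p\in\Pi_i$, Lemma \ref{generic}(b) gives
\[
\begin{array}{ll}
\rk_p(X)=\min(2h,|X|) & \mbox{if $i$ is not heavy},\\[2pt]
\rk_p(X)\ge\min(2h,\,h+|X\setminus X_i|) & \mbox{if $i$ is heavy}.
\end{array}
\]
If no index is heavy, or if at least two are, then all the $\rk_p(X)$ are equal, and $n$ has already been counted. So exactly one index $i$ is heavy. Then $\nu_p(n)\le h$ for $p\in\Pi_i$. The exponents $\nu_p(n)$ for $p\in\Pi\setminus\Pi_i$ have the common value $2h-\min(2h,|X|)$.

Suppose $X\ne X_i$. Then no $b_j$ divides $n$, the common value is less than $h$, and $\nu_{w_j}(n)<\ell h$ for $j\ne i$. The number of such $n$ is at most $Nh^NQ(h+1)^m\le f/3$.

Suppose $X=X_i$ and $|X|<2h$. Then the common value lies between $1$ and $h$, and $X$ involves fewer than $2h$ elements. The number of such $n$ is at most $2Nh^2(M+1)(h+1)^m\le f/3$.

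In the remaining case, $X=X_i$ and $|X|\ge2h$, and so $n\in{\cal F}_i$.
\end{proof}

Each prime divides members of at most one ${\cal F}_i$. By Step 2, $G$ satisfies the $k$-codegree hypothesis with $k=2f$. By Step 1, $|\cod G|\ge Nf/2=Nk/4$. Finally, $\log k=O(m\log h)=O(N^3)$, and $k$ tends to infinity with $N$.
\end{proof}

\section{The Upper Bound}

The proof of Theorem C does not apply to a prime that divides the order of a nonabelian composition factor, since such a prime may appear in a codegree for more than one reason. We will separate these contributions by comparing exponents.

\medskip
{\bf Hypothesis (``One Layer'')}. Assume that $G$ satisfies the $k$-codegree hypothesis. Let $\sigma$ be a set of primes greater than $71$, none of which divides the order of the Schur multiplier of a nonabelian composition factor of $G$. For each $p\in\sigma$, assume that $G$ has a minimal normal subgroup $V_p$ of characteristic $p$, and that $G/V_p$ has no composition factor of characteristic $p$.

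\begin{lemma}\label{split}
Assume the One Layer Hypothesis, and let $p\in\sigma$. Then $V_p\cent G{V_p}=V_p\times K_p$, where $K_p\unlhd G$ contains $V_q$ for all $q\in\sigma\setminus\{p\}$. Writing $x_p=|G:V_pK_p|$, we have $\nu_q(x_p)=O(q^{-\delta}\log|V_p|)$ for all $q\in\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1$. Suppose first that $V_p\cong S^t$ is nonabelian, and take $K_p=\cent G{V_p}$. Then $G/V_pK_p$ embeds in ${\rm Out}(S)\wr S_t$ and has no composition factor of order $q$. So $\nu_q(x_p)\le\nu_q(t!)\le t/(q-1)$, and $t\le\log|V_p|$.

Now suppose that $V_p$ is abelian, and let $Y=\cent G{V_p}/V_p$. Every composition factor $S$ of $Y$ has $H^1(S,\F_p)=H^2(S,\F_p)=0$. By inflation and restriction along a composition series, $H^2(Y,\F_p)=0$. Hence $\cent G{V_p}=V_p\times K_p$, where $K_p={\rm O}^p(\cent G{V_p})$. This subgroup contains the other $V_q$. The group $G/V_pK_p$ acts faithfully on $V_p$ and has no composition factor of characteristic $p$ or $q$. Lemma \ref{qpart} gives the result.
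\end{proof}

The next lemma describes how a codegree changes when we remove one $V_p$ from the kernel.

\begin{lemma}\label{move}
Assume the One Layer Hypothesis. Let $p\in\sigma$ and $\chi\in\irr{G/V_p}$. Then there is $\chi'\in\irr G$ such that
\begin{enumerate}
\item $\chi$ and $\chi'$ have the same irreducible constituents on $K_p$;
\item $\chi'$ lies over a nonprincipal $\theta\in\irr{V_p}$ of degree prime to $p$;
\item $\cod{\chi'}/\cod\chi=(|V_p|/\theta(1))\cdot uv/v'$, where $u$, $v$ and $v'$ divide $x_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p$ divides $|V_p|=\sum\theta(1)^2$, a character $\theta$ as in (b) exists. Let $\eta\in\irr{K_p}$ lie under $\chi$, and let $\chi'$ lie over $\theta\times\eta$. Then (a) holds. Also, $\chi(1)=v\eta(1)$ and $\chi'(1)=v'\theta(1)\eta(1)$ for divisors $v$ and $v'$ of $x_p$.

The kernel of $\chi'$ meets $V_p$ trivially. It therefore lies in $V_p\times K_p$ and has no composition factor of characteristic $p$. So it lies in $K_p$, and (a) gives $\ker\chi'=K_p\cap\ker\chi$. Since $V_p\le\ker\chi$, it follows that $|\ker\chi:\ker\chi'|=u|V_p|$ for a divisor $u$ of $x_p$.
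\end{proof}

\begin{theorem}\label{layer}
Assume the One Layer Hypothesis. Then $|\sigma|=O((\log 2k)^{C_0})$ for an absolute constant $C_0$.
\end{theorem}

\begin{proof}
Put $t=\lfloor\log k\rfloor+2$ and $e_q=\nu_q(|V_q|)$. The order formulas for the groups of Lie type give $|V_q|\le q^{3e_q}$. So if $|V_p|\le|V_q|$, Lemma \ref{split} yields $\nu_q(x_p)=O(e_qq^{-\delta}\log q)$. After discarding the primes below a bound that is polynomial in $t$, we may assume that
\begin{equation}\label{smallx}
\nu_q(x_p)\le e_q/8t\qquad\mbox{for all $p,q\in\sigma$ with $|V_p|\le|V_q|$}.
\end{equation}
This includes the case $p=q$. We now suppose that $|\sigma|\ge48t^2$ and work toward a contradiction.

\step1 There is $\tau\subseteq\sigma$ of size $t$ such that $\nu_q(|V_p|)\le e_q/8t$ for all distinct $p,q\in\tau$ with $|V_p|\le|V_q|$.

\begin{proof}
Draw an arrow from $p$ to $q\ne p$ if $|V_p|\le|V_q|$ and $\nu_q(|V_p|)>e_q/8t$. In this case
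\[
|V_p|_q>|V_q|^{1/24t}\ge|V_p|^{1/24t},
\]
so fewer than $24t$ arrows leave $p$. Every nonempty subgraph of the underlying graph therefore has a vertex of degree less than $48t$. Thus the graph can be colored with $48t$ colors, and some color class has at least $t$ members.
\end{proof}

List the members of $\tau$ as $p_1,\dots,p_t$, in order of nonincreasing $|V_p|$. Fix one choice of $\chi'$ for each $p$ and $\chi$ in Lemma \ref{move}. For $\rho\subseteq\tau$, define $\chi_\rho$ by starting with $1_G$ and applying that lemma for the primes of $\rho$ in the listed order. This is possible because, by Lemma \ref{move}(a), the move for $p$ does not change the constituents on any other $V_q$. By Lemmas \ref{divides} and \ref{move}(b), each $p\in\rho$ divides $\cod{\chi_\rho}$.

\step2 The numbers $\cod{\chi_\rho}$ for $\rho\subseteq\tau$ are distinct.

\begin{proof}
Let $q$ be the first prime in the list on which $\rho$ and $\rho'$ differ, say $q\in\rho$. Then $\chi_\rho$ and $\chi_{\rho'}$ are obtained from a common character by at most $t$ moves each, using $q$ and later primes.

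By (\ref{smallx}) and Lemma \ref{move}(c), the move for $q$ raises the exponent of $q$ in the codegree by $e_q$, with an error of at most $2e_q/8t$. By Step 1 as well, each later move changes this exponent by at most $3e_q/8t$. Hence
\[
\nu_q(\cod{\chi_\rho})-\nu_q(\cod{\chi_{\rho'}})\ge e_q-2t\cdot\frac{3e_q}{8t}>0. \qedhere
\]
\end{proof}

It follows that $p_1$ divides at least $2^{t-1}>k$ codegrees, which is a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem A]
Call a prime {\it small} if it is at most $71$ or divides the order of the Schur multiplier of a nonabelian composition factor of $G$. By Lemma \ref{nonab}(b), there are $O((\log 2k)^2)$ small primes.

Let $1=F_0<\dots<F_h=G$ be the generalized Fitting series, and fix $i$. Put $L=F_i/F_{i-1}$. Let $\sigma$ be the set of primes that are not small and are the characteristic of a composition factor of $L$, but of no composition factor of $G/F_i$.

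For each $p\in\sigma$, the group $L$ has a quotient $L/L_p$ that is a chief factor of $G$ of characteristic $p$. This is clear if some component of $L$ has a simple quotient of characteristic $p$. Otherwise $\oh pL>1$, and this subgroup is a direct factor of $L$, because $p$ does not divide $|\zent{{\bf E}(L)}|$.

No two of the groups $L/L_p$ have a common composition factor, so $L/\bigcap L_p$ is their direct product. Hence the quotient of $G/F_{i-1}$ by $\bigcap L_p$ satisfies the One Layer Hypothesis. Theorem \ref{layer} gives $|\sigma|=O((\log 2k)^{C_0})$.

By Theorem D, $h=O(\log 2k)$. So the small primes and the characteristics of the composition factors of $G$ together form a set of size $O((\log 2k)^{C_0+2})$. By Lemma \ref{cover}, every codegree other than $1$ is divisible by a prime in this set. Each of these primes divides at most $k$ codegrees, and the theorem follows.
\end{proof}

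\end{document}
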